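# Hyperbolicity of the Mumford–Miller–Morita classes from one ideal triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, without bounded cohomology, of Bowden's theorem that all Mumford–Miller–Morita classes are hyperbolic. One ideal triangulation of the fibre gives two sections of the square of the vertical tangent bundle, and these give an explicit bounded primitive. We also shorten the proof of Bowden's theorem on the simplicial volume of surface bundles over bases with amenable fundamental group.

## 1. Introduction

Let Σ be a closed connected oriented surface of genus h ≥ 2, with mapping class group Γ_h. Let e be the Euler class of the vertical tangent bundle of an oriented Σ-bundle. The Mumford–Miller–Morita (MMM) classes are the fibre integrals $e_k=\int_\Sigma e^{k+1}$.

A real cohomology class of a finite simplicial complex is *hyperbolic* if it has a de Rham representative whose lift to the universal cover has a bounded primitive. Here forms and Riemannian metrics are smooth on each simplex and compatible on faces, and "bounded" refers to a lifted metric. A class on an arbitrary space is hyperbolic if its pullback to every finite complex is hyperbolic. These are the definitions of [Bo], which go back to Gromov [G2].

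The main theorem of [Bo] is the following.

**Theorem A.** *For all h ≥ 2 and k ≥ 1, the class $e_k\in H^{2k}(B\Gamma_h;\mathbb R)$ is hyperbolic.*

### Previous results

Morita [Mo] proved that the odd MMM classes are bounded and that all MMM classes vanish rationally on amenable groups. He conjectured that all of them are bounded, which implies hyperbolicity. McMullen [Mc] constructed a bounded primitive for the Weil–Petersson form, which represents a multiple of e₁. A preprint of Hamenstädt [Ha] announces Morita's conjecture, by a much longer argument using the projectivised Hodge bundle and transfers for branched covers. We do not use it.

The shortest previous route to Theorem A that I know is Bowden's. It has five steps.

1. Represent e by the bounded Euler class of an action on the circle [Mo].
2. Show that the square of this class vanishes in the bounded cohomology of the fibre. This is due to Morita [Mo] and, independently, Burger and Monod [BM]. Bucher and Frigerio [BF] recently gave a short proof.
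3. Transport this vanishing to the bundle over the universal cover of the base.
4. Convert bounded singular cochains to bounded forms, using a bounded simplicial de Rham theorem, after Kędra [Ke].
5. Integrate along the fibre.

### What is new

We replace steps 1–4 by one elementary lemma and the Leibniz rule. In particular, the main input, step 2, is neither quoted nor reproved, because it is not needed. The proof uses only basic facts about surface bundles, the hyperbolic plane, and connections on line bundles.

The idea is as follows. Over the universal cover of the base, the same ideal triangulation can be drawn in every fibre. Near its edges there is a preferred tangent line, because disjoint geodesics that come close are nearly parallel. Inside each triangle there is a preferred direction, pointing to a chosen vertex. So the Euler form has a bounded primitive on each of two open sets that cover the total space. Its square therefore has a bounded primitive everywhere.

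The ingredients are classical. The facts about laminations are Thurston's (see [CB]). The vector fields pointing to ideal points also underlie [Mo]. Following an ideal triangle from fibre to fibre is reminiscent of Mosher's quasi-isometric sections [Ms]. The last step is the Lusternik–Schnirelmann cup-length argument.

Theorem A is proved in §§2–4. The independent §5 gives a shorter proof of the other principal result of [Bo], its Theorem 1.1.

**Theorem B.** *Let E → B be an oriented bundle of closed connected surfaces, of any genus, over a closed connected oriented manifold with dim B ≥ 2. If π₁B is amenable, then the simplicial volume ‖E‖ is zero.*

## 2. Setting

Let E → B be a smooth oriented Σ-bundle over a compact connected manifold, possibly with boundary. By fibrewise uniformisation, give the fibres smoothly varying hyperbolic metrics. The vertical tangent bundle T is then a Hermitian line bundle. Put
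$$L=T\otimes_{\mathbb C}T,\qquad v^2=v\otimes v.$$
Squaring doubles angles and identifies v with −v. Fix a unitary connection ∇ on L. Fix a metric on B and a horizontal distribution on E, and give E the orthogonal sum of the base and fibre metrics.

Let $\widehat E\to\widetilde B$ be the pullback of E to the universal cover of B. A Σ-bundle is determined by its holonomy in Γ_h [EE], so $\widehat E\cong\widetilde B\times\Sigma$. With N = π₁Σ we have regular coverings
$$\widetilde E=\widetilde B\times\widetilde\Sigma\ \longrightarrow\ \widehat E=\widetilde E/N\ \longrightarrow\ E .$$
We lift all objects from E without changing notation. Lifted forms and sections are bounded, since E is compact.

**Directions to infinity.** The fibres of $\widetilde E$ are hyperbolic planes. Their metrics on $\widetilde\Sigma$ are N-invariant, so any two are bi-Lipschitz equivalent. Hence they share one circle at infinity S. For ξ ∈ S, let $v_\xi(p)\in T_p$ be the unit vector at $p\in\widetilde E$ that points to ξ within its fibre. We use the following standard fact.

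> (∗) The vector $v_\xi(p)$ depends continuously on (p, ξ). The deck transformations of $\widetilde E\to E$ permute the vector fields $v_\xi$.

To see this, first let ξ be the attracting fixed point of some n ∈ N∖{1}. The isometry n, and hence its fixed points, vary continuously with the metric, so $v_\xi$ is continuous. A deck transformation g carries $v_\xi$ to the field associated with gng⁻¹. These points ξ are dense in S, and each map $\xi\mapsto v_\xi(p)$ is an orientation-preserving homeomorphism of circles. Squeezing an arbitrary ξ between two such points gives (∗).

**The ideal triangulation.** In one fibre, choose a geodesic lamination of Σ whose complementary regions are ideal triangles. For example, take a pants decomposition and cut each pair of pants into two ideal triangles by three spiralling geodesics. Lift the lamination to $\widetilde\Sigma$ and record the endpoints of its geodesics. This gives a closed N-invariant set Λ of pairs of distinct points of S. No two pairs in Λ are linked, and Λ is maximal with this property.

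These properties do not refer to the metric. So in *every* fibre of $\widetilde E$, the geodesics given by the pairs in Λ form a lamination. Call these geodesics *leaves*. The complementary regions are again ideal triangles, since any other region would have a diagonal, contradicting maximality. Their vertex sets are the same in all fibres: they are the triples whose three pairs lie in Λ.

As the fibre varies, the open triangle with vertices a, b, c sweeps out a subset of $\widetilde E$, which we call a *prism*. It consists of the points where $v_a,v_b,v_c$ do not lie in a closed half-circle, so it is open by (∗). The prisms are disjoint, and they cover all points that lie on no leaf.

An isometry preserving an ideal triangle fixes its centre, so N permutes the prisms freely. We can therefore choose one *preferred vertex* of each prism, N-equivariantly.

## 3. Two sections

**Lemma.** *There are smooth sections s₀, s₁ of L over $\widehat E$ such that ∇s₀ and ∇s₁ are bounded and*
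$$\max(|s_0|,|s_1|)\ge \tfrac14\quad\text{everywhere.}$$

*Proof.* Put ε = π/36. Cover E by finitely many open balls (half-balls at the boundary), each with a smooth unit section t of T, so small that the following holds:

> On each lift W of the ball to $\widetilde E$, and for each ξ ∈ S, any two values of the function $v_\xi/t\colon W\to U(1)$ differ by an angle less than ε.

This is possible by (∗). Continuity and the compactness of S give the condition on one lift, and the deck transformations give it on all the others. Call the lifts *boxes*.

Give each box W a colour and a point $\xi_W\in S$:

- If W meets a leaf, give it colour 0, and let $\xi_W$ be an endpoint of such a leaf.
- Otherwise give it colour 1. Being connected, W lies in a single prism. Let $\xi_W$ be the preferred vertex of that prism.

Let $u_W$ be a constant multiple of t that agrees with $v_{\xi_W}$ at one point of W. Then $u_W$ is a smooth unit section within angle ε of $v_{\xi_W}$ throughout W. Since N permutes the boxes freely, we can make all these choices N-equivariantly.

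*Claim. If boxes W and W′ of the same colour contain a point p, then the angle between $u_W^2(p)$ and $u_{W'}^2(p)$ is at most π/3.*

Write $a=\xi_W$ and $a'=\xi_{W'}$. It suffices to show that $v_{a'}(p)$ is within 4ε of one of $\pm v_a(p)$. Indeed, $u_{W'}(p)$ is then within 6ε of one of $\pm u_W(p)$, so their squares are within 12ε = π/3 of each other.

For colour 1, both boxes lie in the same prism, so a = a′.

For colour 0, let {a, b} and {a′, b′} be the endpoints of the two chosen leaves. We have $v_b=-v_a$ at some point of W, so $v_b$ is within 2ε of $-v_a$ throughout W. The same holds for a′ and b′ on W′. Measure angles at p from $v_a(p)$, and suppose the assertion fails. After reversing the sense of rotation if necessary, the four directions lie as follows:
$$v_a:\ 0,\qquad v_{a'}:\ (4\varepsilon,\ \pi-4\varepsilon),\qquad v_b:\ (\pi-2\varepsilon,\ \pi+2\varepsilon),\qquad v_{b'}:\ (\pi+2\varepsilon,\ 2\pi-2\varepsilon).$$
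Then the pairs {a, b} and {a′, b′} of Λ are linked, a contradiction. This proves the claim.

Lift a smooth partition of unity subordinate to the balls, obtaining functions $\rho_W$ supported in the boxes. Set
$$s_j=\sum_{W\text{ of colour }j}\rho_W\,u_W^2\qquad(j=0,1).$$
These sections are N-invariant, so they descend to $\widehat E$.

On its box, each summand is a constant of modulus one times the lift of one of finitely many smooth sections ρt² on the compact manifold E. The number of boxes containing a given point is at most the number of balls. Hence $\nabla s_j$ is bounded.

At any point, the weights $\rho_W$ of one colour j sum to at least 1/2. By the claim, the corresponding unit vectors $u_W^2$ are all within π/3 of any one of them. Projecting onto that one gives $|s_j|\ge\frac12\cos\frac\pi3=\frac14$. ∎

## 4. Proof of Theorem A

For a local unit section u of L, define a real 1-form $\theta_u$ by $\nabla u=-4\pi i\,\theta_u\otimes u$. The forms $d\theta_u$ fit together to a closed 2-form ω on E. By the curvature formula for the first Chern class, ω represents $\frac12c_1(L)=e$.

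On the subset of $\widehat E$ where $s_j\ne0$, let $\theta_j$ be the form belonging to $s_j/|s_j|$. Then $d\theta_j=\omega$, and
$$\nabla s_j=\bigl(d|s_j|-4\pi i\,|s_j|\,\theta_j\bigr)\otimes \frac{s_j}{|s_j|}.$$
By the lemma, the real forms $d|s_j|$ and $|s_j|\theta_j$ are therefore bounded.

Choose a smooth function φ: ℝ → [0,1] that is 0 on (−∞, 1/10] and 1 on [1/5, ∞). Put $\alpha_j=\varphi(|s_j|)\,\theta_j$, extended by zero to all of $\widehat E$. Then $\alpha_j$ is smooth and bounded, and so is
$$d\alpha_j=\varphi'(|s_j|)\,d|s_j|\wedge\theta_j+\varphi(|s_j|)\,\omega .$$
Moreover $d\alpha_j=\omega$ wherever $|s_j|\ge 1/4$. At every point this holds for j = 0 or for j = 1. Hence
$$(\omega-d\alpha_0)\wedge(\omega-d\alpha_1)=0\quad\text{on }\widehat E.$$
Expanding, we get
$$\omega^2=d\beta,\qquad\text{where}\quad \beta=\alpha_1\wedge\omega+\alpha_0\wedge(\omega-d\alpha_1)\ \text{ is bounded.}$$

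Fibre integration commutes with d and with pullback. So the representative $\int_\Sigma\omega^{k+1}$ of $e_k(E)$ lifts to $\widetilde B$ as
$$\int_\Sigma\omega^{k+1}=d\int_\Sigma\beta\wedge\omega^{k-1}.$$
The form $\beta\wedge\omega^{k-1}$ is bounded, horizontal lifts preserve length, and every fibre has area 4π(h−1). Thus the primitive $\int_\Sigma\beta\wedge\omega^{k-1}$ is bounded. This proves the theorem for bundles over compact manifolds.

Finally, let X → BΓ_h be a map from a finite complex, which we may assume connected. Embed X as a polyhedron in some ℝⁿ. It is a retract of an open neighbourhood. Inside that neighbourhood, choose a compact connected smooth n-manifold B containing X. The retraction extends our map to B → BΓ_h, and this extension classifies a smooth Σ-bundle [EE].

Pull back the representative and the bounded primitive constructed above along X → B and its lift $\widetilde X\to\widetilde B$. With the Euclidean metrics these maps are isometric on each simplex, so the primitive stays bounded. Hence the pullback of $e_k$ to X is hyperbolic. ∎

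The product of a bounded primitive with a lifted closed form is again a bounded primitive. So every monomial of positive degree in the classes $e_k$ is hyperbolic as well.

## 5. Proof of Theorem B

Bowden starts from Ivanov's structure theory for subgroups of mapping class groups. He reduces to bundles over tori by Gromov's mapping theorem and a transfer argument. He then applies Gromov's cutting-off theorem and computes the simplicial volume of the non-compact pieces.

We keep the starting point and replace the remaining steps by one observation: a finite cover of E maps to a 3-dimensional polyhedron with amenable fibres. The use of such maps to prove vanishing is standard (see [G1] and [BS]).

For a compact connected oriented surface P with χ(P) < 0, write Mod(P) = π₀Diff⁺(P), where the boundary need not be fixed pointwise. A *curve system* is a family of disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves. A subset U of a manifold M is *amenable* if the image of π₁(U,x) → π₁(M,x) is amenable for every x ∈ U. We use three classical theorems.

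- **Earle–Eells and Earle–Schatz** [EE, ES]. The components of Diff⁺(P) are contractible. Hence an oriented P-bundle is determined by its holonomy in Mod(P).
- **Ivanov** [Iv, Chapters 7–8]. A subgroup of Mod(P) that preserves no nonempty curve system up to isotopy is virtually cyclic (possibly finite) or contains a free group of rank two.
- **Gromov's vanishing theorem** [G1, §3.1]. If a closed connected oriented n-manifold M is covered by amenable open sets, with each point in at most n of them, then ‖M‖ = 0.

*Proof of Theorem B.* If the fibre Σ has genus at most 1, then π₁E is amenable, and Gromov's theorem applies to the cover {E}. So assume that the genus is at least 2. Simplicial volume is multiplicative under finite covers, so we may replace B by a finite cover at any time.

Among the curve systems of Σ preserved up to isotopy by a finite-index subgroup of π₁B, choose one, C, with the most components. It may be empty. After passing to a finite cover, the holonomy preserves each curve of C and each of its sides. Cutting Σ along C gives compact pieces $P_i$ and homomorphisms π₁B → Mod($P_i$).

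By the maximality of C, the images of these homomorphisms preserve no nonempty curve system. They are amenable, so by Ivanov's theorem they are virtually cyclic. After a further finite cover, each homomorphism factors through ℤ.

Give the fibres smoothly varying hyperbolic metrics and realise C by geodesics in each fibre. These geodesics sweep out a disjoint union Z ⊂ E of circle bundles over B. Cutting E along Z gives $P_i$-bundles $E_i\to B$. Since its holonomy factors through ℤ, the bundle $E_i$ is a pullback of a 3-dimensional mapping torus $M_i\to S^1$. Let $f_i\colon E_i\to M_i$ be the bundle map.

The fibre of $M_i$ is π₁-injective, so $\ker (f_i)_*$ meets the image of $\pi_1P_i$ trivially. This kernel therefore embeds in π₁B and is amenable.

Let Y be the disjoint union of the $M_i$, with all boundary components collapsed to one point y₀. If C is empty, nothing is collapsed. Then Y is a compact 3-dimensional polyhedron, and the $f_i$ fit together to a continuous map f: E → Y. Every point y ∈ Y has an open neighbourhood with amenable preimage:

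- If y ≠ y₀, take a ball in the interior of $M_i$. Loops in its preimage lie in $\ker(f_i)_*$.
- If y = y₀, note that a tubular neighbourhood of Z = f⁻¹(y₀) is amenable, because the fundamental group of each component is an extension of π₁B by a cyclic group. Since E is compact, this tubular neighbourhood contains the preimage of a neighbourhood of y₀.

Since dim Y = 3, this open cover of Y has a finite open refinement with each point in at most four sets. The preimages of these sets form an amenable open cover of E with the same property. As dim E = dim B + 2 ≥ 4, Gromov's theorem gives ‖E‖ = 0. ∎
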